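\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Brieskorn spheres, cyclic group actions and equivariant homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine all relations in equivariant homology cobordism among Brieskorn homology spheres with non-free standard actions of a cyclic group of prime order. First, we prove that the action on an equivariant connected sum of such spheres, with arbitrary orientations, extends over a homology $4$-ball if and only if the summands cancel in pairs. This holds even for locally linear actions on topological manifolds. It strengthens a theorem of Baraglia and Hekmati, which requires a smooth action, a common orientation and an inequality between ranks of Heegaard Floer groups. Second, we prove that the fibres of Seifert homology spheres, other than the unknot, are linearly independent in topological homology concordance. The proofs use a finite dimensional substitute for the anti-self-duality equation on almost flat unitary connections of higher rank.
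\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma(a_1,\dots,a_r)$ be a Brieskorn homology sphere with at least three singular fibres, oriented as the link of a singularity. An action of a finite cyclic group on it is {\em standard} if it is given by an embedding of the group in the Seifert circle action. For a prime $p$, a standard $\Z_p$-action is non-free exactly when $p$ divides one of the $a_i$. The fixed point set is then the singular fibre of order $a_i$, and we can form equivariant connected sums at fixed points.

Suppose that $Y_1,\dots,Y_m$ carry such actions and that $W$ is a rational homology $4$-ball bounding $Y_1\#\cdots\#Y_m$, where $p$ does not divide $|H^2(W;\Z)|$. Using equivariant Seiberg--Witten--Floer cohomology, Baraglia and Hekmati \cite{bh} proved that the action does not extend smoothly to $W$, provided that
\begin{equation}\label{equ:rank}
\rk HF^+_{red}(Y_k) > p\,\rk HF^+_{red}(Y_k/\Z_p)
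\end{equation}
for some $k$. The case of one summand with three singular fibres and contractible $W$ was treated by Anvari--Hambleton \cite{ah}, without (\ref{equ:rank}). Neither result applies when the summands have different orientations. In particular they do not say when two Brieskorn spheres are equivariantly homology cobordant.

\subsection{Equivariant connected sums}

Our main result is the following:

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $Y_1,\dots,Y_m$ be Brieskorn homology spheres with non-free standard $\Z_p$-actions. Let $Y=\eta_1Y_1\#\cdots\#\eta_mY_m$ be an equivariant connected sum, where $\eta_k=\pm1$. The following are equivalent:
\begin{itemize}
\item[(1)] The action extends locally linearly to some topological rational homology $4$-ball $W$ with $|H^2(W;\Z)|$ coprime to $2p$.
\item[(2)] The action extends smoothly to some smooth integral homology $4$-ball.
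\item[(3)] Each Brieskorn sphere occurs in the sum equally often with each sign.
\end{itemize}
\end{theorem}

Thus the Brieskorn spheres with a multiplicity divisible by $p$ are linearly independent under $\Z_p$-equivariant homology cobordism, smooth or locally linear. By contrast, infinitely many of them bound smooth contractible manifolds \cite{ch}. The theorem cannot include free actions, since some free standard actions extend locally linearly over contractible manifolds \cite{kl}. We do not consider free actions in this paper.

\subsection{Concordance of Seifert fibres}

Let $c\ge1$ and $a_1,\dots,a_r\ge2$ be pairwise coprime, with $r\ge2$. The {\em Seifert knot} $K(c;a_1,\dots,a_r)$ is the fibre of order $c$ in $\Sigma(c,a_1,\dots,a_r)$, considered together with its ambient manifold. The order of the $a_i$ is immaterial. For $c=1$ it is a regular fibre, so torus knots are included. Complex conjugation shows that Seifert knots are invertible. We write $-K$ for $K$ with the ambient orientation reversed.

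\begin{theorem}\label{thm:knots}
Let $K_1,\dots,K_m$ be Seifert knots and $\eta_k=\pm1$. Suppose that $\eta_1K_1\#\cdots\#\eta_mK_m$ bounds a locally flat disc in a topological $\Z_2$-homology $4$-ball. Then each Seifert knot occurs in the sum equally often with each sign.
\end{theorem}

For torus knots, linear independence was proven by Litherland \cite{lit} using signatures. Lidman--Tweedy \cite{lt} used the Fox--Milnor condition to show that a single Seifert knot is not slice in a topological homology ball. With Smith theory, their result already gives the case of Theorem \ref{thm:main} where $m=1$ and $W$ is an integral homology ball. Invariants of the Seifert form cannot give the general statement. Indeed, the oriented exterior of $K(c;a_1,\dots,a_r)$ depends only on $c$ modulo $a_1\cdots a_r$. For example, the fixed knot in $\Sigma(2,3,7)\#-\Sigma(2,3,49)$, with $p=7$, is algebraically slice.

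\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:knots}]
Clearly (2) implies (1). Assume (1). Then $W$ is acyclic over $\Z_2$ and over $\Z_p$. By Smith theory the fixed point set is a $\Z_p$-acyclic surface bounding the fixed circle of $Y$, so it is a locally flat disc. The fixed circle is the connected sum of the fixed fibres in the $\eta_kY_k$. Hence Theorem \ref{thm:knots} gives (3).

Assume (3). The action on $Y$ is determined by the branch knot in $Y/\Z_p$ and the angle of rotation around the fixed circle. The branch knot is a connected sum of invertible knots which cancel in pairs. So $Y$ is equivariantly of the form $Y'\#-Y'$, and the action extends to $(Y'\setminus\operatorname{int}B^3)\times[0,1]$.
\end{proof}

\begin{corollary}
Let $Y,Y'$ be Brieskorn homology spheres with standard actions of a finite cyclic group, and suppose the action on $Y$ is not free. If the actions extend locally linearly over a topological integral homology cobordism between $Y$ and $Y'$, then $Y$ and $Y'$ have the same multiplicities.
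\end{corollary}
\begin{proof}
Choose a subgroup of prime order with fixed points in $Y$. By Smith theory its fixed point set in the cobordism is an annulus joining a singular fibre of $Y$ to a singular fibre of $Y'$. Now apply Theorem \ref{thm:knots}.
\end{proof}

\subsection{Rational homology balls with even torsion}

For $p=2$, the condition on $H^2(W;\Z)$ in Theorem \ref{thm:main} is the same as in \cite{bh}. For odd $p$ we also exclude $2$-torsion, because we work with degrees mod $2$. We have not been able to remove this condition in general. In the setting of \cite{bh} there is a short separate argument, so that (\ref{equ:rank}) is never needed:

\begin{proposition}\label{prop:even}
Let $Y$ be as in Theorem \ref{thm:main}, with $m\ge1$ and all $\eta_k$ equal. Then the action does not extend smoothly to any rational homology $4$-ball $W$ for which $p$ does not divide $|H^2(W;\Z)|$.
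\end{proposition}

\subsection{Method of proof}

We follow the outline of the instanton arguments of Fintushel--Stern \cite{fs} and Furuta \cite{fur}, which were applied to knot concordance by Hedden--Kirk \cite{hk}. Namely, we cap off with orbifold mapping cylinders and single out a summand of least energy. There are two differences.

First, we only use connections of arbitrarily small energy. For these the anti-self-duality equation can be replaced by a finite dimensional equation which depends only on the homotopy type and on Poincar\'e duality. This is why the results hold topologically. The idea of keeping half of an obstruction space with a quadratic form is due to Borisov--Joyce \cite{bj}, and Lemma \ref{lem:iso} is an analogue of the isotropy of the normal cone proven by Oh--Thomas \cite{ot}. The use of degree theory to produce unitary representations goes back to Gerstenhaber--Rothaus \cite{gr}.

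Second, we use unitary groups of higher rank. The energy attached to a Seifert knot depends only on $c/(a_1\cdots a_r)$, and different knots can have the same energy. Higher rank allows us to ask whether several roots of unity are roots of the Alexander polynomial of one and the same summand. This separates such knots.

\subsection{Structure of the paper}
In \textsection\ref{sec:cap} we build a closed Poincar\'e space from a slice disc. In \textsection\ref{sec:flat} we study almost flat representations of its fundamental group. In \textsection\ref{sec:bc} we choose boundary conditions on the summands, and in \textsection\ref{sec:degree} we compute the equivariant degree of the resulting equation. Theorem \ref{thm:knots} is proven in \textsection\ref{sec:proof} and Proposition \ref{prop:even} in \textsection\ref{sec:even}.

\section{Capping off the exterior of a slice disc}\label{sec:cap}

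\subsection{Seifert knots}

Let $K=K(c;a_1,\dots,a_r)$ and $A=a_1\cdots a_r$. We use the following facts from \cite{en}. The exterior of $K$ fibres over the circle. The fibration is equivariant for the Seifert action, which acts on the base with degree $A$. With suitable orientations of the meridian $\mu$ and longitude $\lambda$, a regular fibre on the boundary has class $A\mu+c\lambda$. The Alexander polynomial is
\[
\Delta_K(t)=\frac{(t-1)(t^A-1)^{r-1}}{\prod_{i=1}^r(t^{A/a_i}-1)}.
\]
We say that $K$ {\em separates} two primes $\ell,\ell'$ if $\ell\mid a_i$ and $\ell'\mid a_j$ for some $i\ne j$. Every Seifert knot separates some pair. It is determined by the fraction $c/A$, which is in lowest terms, together with the set of pairs that it separates. The formula for $\Delta_K$ gives:

\begin{lemma}\label{lem:sep}
Let $\ell\neq\ell'$ be primes and let $\omega$ be a root of unity of order $\ell\ell'$. Then $\omega$ is a simple root of $\Delta_K$ if $K$ separates $\ell,\ell'$, and is not a root otherwise.
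\end{lemma}

\subsection{The cap}

Until the end of \textsection\ref{sec:proof}, suppose that $m\ge1$ and that $\eta_1K_1\#\cdots\#\eta_mK_m$ bounds a locally flat disc in a $\Z_2$-homology ball $W$. The disc has a normal bundle \cite[\textsection 9.3]{fq}. Its exterior $X$ is a rational homology circle in which the meridian $\mu$ has infinite order, and $H_1(X;\Z)/\langle\mu\rangle=H_1(W;\Z)$ has odd order. The boundary of $X$ is the zero surgery
\[
M=E_1\cup\dots\cup E_m\cup(S^1\times S_0).
\]
Here $E_k$ is the exterior of $\eta_kK_k$ and $S_0$ is a sphere with $m$ holes. The circle factor is the meridian and the boundary curves of $S_0$ are the longitudes. Writing $c_k,A_k,\mu_k,\lambda_k$ for the data of $K_k$, we set
\[
n=A_1\cdots A_m,\qquad s_k=nc_k/A_k\in\Z_{>0}.
\]

Let $\widehat M\to M$ be the $n$-fold cyclic cover and $\widehat\mu$ the lift of $n\mu$. The preimage of $E_k$ is $S_k\times S^1$, where $S_k$ is the fibre surface of $K_k$. The circle factor is a lifted Seifert fibre and has class $\widehat\mu\pm s_k\lambda_k$. For $0\le k\le m$, let $C_k$ be $S_k$ with its boundary circles capped by discs. Form
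\[
C=C_0\cup C_1\cup\dots\cup C_m
\]
by identifying the centre of the disc in $C_k$ with the centre of the $k$-th disc in the sphere $C_0$, for $1\le k\le m$.

There is a $\Z_n$-equivariant map $\widehat M\to C$ which collapses the circle factor in each piece and collapses each of the tori between the pieces to a node. The group $\Z_n$ acts trivially on $C_0$ and by the monodromy on $C_k$. Let $\widehat B$ be the mapping cylinder of this map. It is a manifold away from the nodes, and near the $k$-th node it is the cone on a lens space of order $s_k$. So $\widehat B$ is a rational homology manifold with boundary $\widehat M$.

Orient the $C_k$ by the closed fibre surface of $\widehat M$, and orient $\lambda_k$ as the boundary of the capping disc in $C_k$. The class $C_0+\dots+C_m$ comes from the boundary, so it has zero intersection with every class. For $k\ge1$, a neighbourhood of $C_k$ is the mapping cylinder of the Seifert fibration on $S_k\times S^1$ filled along $\widehat\mu$. Its Euler number has absolute value $1/s_k$. The filled manifold is the $n$-fold branched cover of $\eta_kK_k$, so the sign of the Euler number is $\eta_k$, up to an overall choice of orientation. Thus $\{1,\dots,m\}$ is divided according to the value of $\eta_k$ into two sets $P_+,P_-$, and
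\begin{equation}\label{equ:int}
C_k^2=-C_0\cdot C_k=\pm\frac1{s_k}\quad(k\in P_\pm),\qquad C_k\cdot C_l=0\quad(1\le k<l).
\end{equation}
Reversing the orientation of $W$ interchanges $P_+$ and $P_-$. When we do this we keep the orientations of the surfaces $C_k$ fixed.

\subsection{The closed space}

Let $B=\widehat B\times_{\Z_n}E\Z_n$. It contains $\widehat M\times_{\Z_n}E\Z_n\simeq M$, so we may form the homotopy pushout
\[
Z=X\cup_MB,\qquad\Gamma=\pi_1(Z).
\]
The pair $(\widehat B,\widehat M)$ satisfies Poincar\'e duality for all local systems of real vector spaces. Taking $\Z_n$-invariants and using Mayer--Vietoris, so does $Z$, with fundamental class $[Z]=n[X]+[\widehat B]$. For an orthogonal or unitary local system, let $Q$ be the cup product form on $H^2$ and $b^\pm$ its positive and negative indices. We write $b^i$ for the twisted Betti numbers, which are complex dimensions in the unitary case.

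For $k\ge1$, let $\Phi_k$ and $\Gamma_k$ be the fundamental groups of the Borel constructions of $S_k$ and $C_k$. Then $\Phi_k$ is the quotient of $\pi_1(E_k)$ by the lifted Seifert fibre, and $\Gamma_k$ is the quotient of $\Phi_k$ by $\lambda_k$. Both have abelianisation $\Z_n$, and $\Phi_k$ has the free subgroup $\pi_1(S_k)$ of index $n$. Set $\Gamma_0=\Z_n=\langle\tau\rangle$. Joining base points along $C$ gives maps $\Gamma_k\to\Gamma$ under which every $\mu_k$ has the same image as $\tau$. We denote this element by $\tau$ as well.

For an $n$-th root of unity $\omega$, let $\C_\omega$ be the character of $\Gamma_k$ on which $\tau$ acts by $\omega$. The group $H^1(\Gamma_k;\C_\omega)$ is an eigenspace of the monodromy. Its dimension $h_k(\omega)$ is the multiplicity of $\omega$ as a root of $\Delta_{K_k}$. It carries the non-degenerate Hermitian form
\[
H_k(v)=\pm i\,(v\cup\bar v)[C_k],
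\]
where the overall sign is fixed in (\ref{equ:quad}) below. Let $h_k^\pm(\omega)$ be the positive and negative indices of $H_k$. Conjugation reverses the sign of the form, so
\begin{equation}\label{equ:conj}
h_k^+(\bar\omega)=h_k^-(\omega).
\end{equation}

\begin{lemma}\label{lem:coh}
We have:
\begin{itemize}
\item[(1)] $b^1(Z;\R)=0$ and $b^+(Z;\R)=|P_+|$.
\item[(2)] For each $n$-th root of unity $\omega$, the number of characters $\alpha\colon\Gamma\to U(1)$ with $\alpha(\tau)=\omega$ is finite and odd.
\item[(3)] For $\omega\ne1$ and $\alpha$ as in (2), the integers $\iota^\pm(\omega)=b^1(Z;\C_\alpha)-b^\pm(Z;\C_\alpha)$ depend only on $\omega$, and
\[
\iota^+(\omega)+\iota^-(\omega)=\sum_{k=1}^mh_k(\omega).
\]
\end{itemize}
\end{lemma}
\begin{proof}
We have $H_1(Z;\Z)=H_1(X;\Z)/\langle n\mu\rangle$. In this group $\tau$ has order $n$ and the quotient by $\tau$ is $H_1(W;\Z)$. This gives (2) and $b^1=0$. Since $H_2(Z,B;\R)=H_2(X,M;\R)=0$, the classes $C_0,\dots,C_m$ span $H_2(Z;\R)$. By duality their sum is zero, and (1) follows from (\ref{equ:int}).

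For $\omega\ne1$, the cohomology $H^*(B;\C_\alpha)$ is a non-trivial eigenspace of $\Z_n$ on $H^*(C;\C)$. So it lies in degree one and has dimension $\sum h_k(\omega)$. As $\chi(X)=\chi(M)=0$, duality gives $b^++b^--2b^1=-\sum h_k(\omega)$, which is the formula in (3).

Since $H^2(B;\C_\alpha)=0$, the map $H^2(X,M;\C_\alpha)\to H^2(Z;\C_\alpha)$ is onto. Hence $b^+-b^-$ is the twisted signature of $X$. Two choices of $\alpha$ agree on $M$. By Novikov additivity, their signatures differ by the signature of $X\cup_M-X$ twisted by a character of finite order. This equals the ordinary signature, since a multiple of the closed manifold is bordant to one with trivial character. The ordinary signature of a double is zero.
\end{proof}

\section{Almost flat representations}\label{sec:flat}

\subsection{Curvature}\label{sec:curv}

Let $G$ be a unitary group, with the inner product $\langle u,v\rangle=-\operatorname{tr}(uv)$ on $\g$. Choose a surjection
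\[
\Phi=\Z_n*\Phi_1*\cdots*\Phi_m*\Phi'\longrightarrow\Gamma
\]
extending the given maps, where $\Phi'$ is free of finite rank. The cohomology of $\Phi$ and of each $\Phi_k$, with coefficients in any real representation, vanishes above degree one. In particular $\Hom(\Phi,G)$ and $\Hom(\Phi_k,G)$ are compact real analytic manifolds whose tangent spaces are the spaces of $1$-cocycles \cite{weil}.

The spaces $B\Phi$ and $Z$ have the homotopy types of complexes with finite skeleta. So, up to homotopy, $Z$ is obtained from $B\Phi$ by attaching finitely many cells in each dimension $\ge2$ \cite{wall}. We are free to begin with the following $2$-cells: a cell $e_0$, attached trivially and mapping onto the sphere $C_0$, and for $1\le k\le m$ the capping disc $e_k\subset C_k$, attached along $\lambda_k$. Let $w_e\in\Phi$ be the attaching word of a $2$-cell $e$.

For $\rho\in\Hom(\Gamma,G)$ let $\g_\rho$ be the adjoint local system. The relative cochain groups $\mathcal C^j=C^j(Z,B\Phi;\g_\rho)$ are sums of copies of $\g$, independent of $\rho$. Let $d_\rho\colon\mathcal C^2\to\mathcal C^3$ be the differential. The sequence of the pair gives $H^0(Z;\g_\rho)=H^0(\Phi;\g_\rho)$ and
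\begin{equation}\label{equ:les}
0\to H^1(Z;\g_\rho)\to H^1(\Phi;\g_\rho)\xrightarrow{\ \partial\ }\ker d_\rho\to H^2(Z;\g_\rho)\to0,
\end{equation}
where $(\partial u)(e)=u(w_e)$. If $v\in\g$ is fixed by $\Gamma_k$ and $\phi\in\ker d_\rho$, then
\begin{equation}\label{equ:eval}
\langle\phi,v\rangle[C_k]=\langle\phi(e_k),v\rangle,\qquad0\le k\le m.
\end{equation}

Choose a cellular cycle representing $[Z]$ and a cellular approximation to the diagonal. These give a quadratic form $Q_\rho$ on $\mathcal C^2$ which induces $Q$ on cohomology. Both $d_\rho$ and $Q_\rho$ are finite expressions in operators $\operatorname{Ad}\rho(\gamma)$, $\gamma\in\Gamma$. Lifting these elements $\gamma$ to $\Phi$, we define $d_\rho$ and $Q_\rho$ for all $\rho\in\Hom(\Phi,G)$. For $\rho$ near $\Hom(\Gamma,G)$, define the {\em curvature} $F=F(\rho)\in\mathcal C^2$ by
\[
F(e)=\log\rho(w_e).
\]
It vanishes exactly on $\Hom(\Gamma,G)$, and $F(e_0)=0$ identically. All these constructions are equivariant under conjugation.

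The next lemma takes the place of the Bianchi identity and the Chern--Weil formula.

\begin{lemma}\label{lem:iso}
As $\rho$ tends to $\Hom(\Gamma,G)$, we have $|d_\rho F|=o(|F|)$ and $Q_\rho(F)=o(|F|^2)$.
\end{lemma}
\begin{proof}
Suppose not. Then for some $\delta>0$ the closure of the semianalytic set
\[
\{\rho : |d_\rho F|^2+|Q_\rho(F)|>\delta|F|^2\}
\]
contains a point $\rho_0\in\Hom(\Gamma,G)$. By the curve selection lemma \cite{loj}, there is an analytic arc $\rho_y$ starting at $\rho_0$ and lying in this set for $y>0$. Write $F(\rho_y)=y^k\phi+O(y^{k+1})$, with $k\ge1$ and $\phi\ne0$. To get a contradiction, it suffices to show that $d_{\rho_0}\phi=0$ and $Q_{\rho_0}(\phi)=0$.

Let $\mathcal K$ be the kernel of $\Phi\to\Gamma$. It is normally generated by the $w_e$, so $\rho_y$ is trivial on $\mathcal K$ modulo $y^k$. Thus $\mathcal V=\g\otimes\R[y]/(y^k)$ is a $\Gamma$-module, with an invariant bilinear form valued in $\R[y]/(y^k)$. The formula
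\[
\Psi(w)=y^{-k}\log\rho_y(w)\pmod{y^k}
\]
defines a $\Gamma$-equivariant homomorphism $\mathcal K^{ab}\to\mathcal V$. Now $\mathcal K^{ab}$ is the first homology of the preimage of $B\Phi$ in the universal cover of $Z$. Therefore $e\mapsto\Psi(w_e)$ is a relative $2$-cocycle with values in $\mathcal V$. Its reduction modulo $y$ is $\phi$, so $d_{\rho_0}\phi=0$.

Next, $u(w)=\big(\frac{d}{dy}\rho_y(w)\big)\rho_y(w)^{-1}$ defines a $1$-cocycle on $\Phi$ with values in $\mathcal V$. On $\mathcal K$ it equals $ky^{k-1}\Psi$. So $ky^{k-1}\Psi=\partial u$ is zero in $H^2(Z;\mathcal V)$. Taking the cup product with $\Psi$ gives
\[
0=ky^{k-1}\langle\Psi\cup\Psi\rangle[Z]=ky^{k-1}Q_{\rho_0}(\phi)\quad\text{in }\R[y]/(y^k).
\]
Hence $Q_{\rho_0}(\phi)=0$.
\end{proof}

\subsection{Negative subbundles}

The cohomology of $\g_\rho$ can jump with $\rho$. The following lemma will nevertheless give a vector bundle playing the role of the anti-self-dual forms.

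\begin{lemma}\label{lem:neg}
Let $q_\rho$ and $d_\rho$ be continuous families of quadratic forms and linear maps on a Euclidean space, parametrised by a compact space $R$. Let $n_\pm(\rho)$ be the positive and negative indices of $q_\rho$ on $\ker d_\rho$. Suppose that $n_++n_-+2\rk d_\rho$ is locally constant. Then $n_-+\rk d_\rho$ is locally constant. For large $\Lambda$ it equals the negative index of $q_\rho-\Lambda|d_\rho(\cdot)|^2$ for every $\rho\in R$.
\end{lemma}
\begin{proof}
The form $q_\rho-\Lambda|d_\rho(\cdot)|^2$ is non-negative on a subspace of $\ker d_\rho$ of codimension $n_-$. So its negative index is at most $n_-+\rk d_\rho$. For fixed $\rho$ and large $\Lambda$ equality holds, since the form is then negative definite on the sum of $(\ker d_\rho)^\perp$ and a maximal negative subspace of $\ker d_\rho$.

Negative definiteness is an open condition, so $n_-+\rk d_\rho$ is lower semicontinuous. Applying this to $-q_\rho$, so is $n_++\rk d_\rho$. Their sum is locally constant, hence both are. It follows that a value of $\Lambda$ which works at one point works nearby, as does every larger value. We conclude by compactness.
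\end{proof}

\section{Boundary conditions}\label{sec:bc}

Choose $N\ge1$ and distinct $n$-th roots of unity $\omega_0=1,\omega_1,\dots,\omega_N$. Let $G=U(N+1)$, let $T$ be the diagonal torus and set
\[
\theta=\operatorname{diag}(\omega_0,\dots,\omega_N).
\]
We also write $\theta$ for the abelian representation of $\Phi_k$ or $\Gamma_k$ sending the meridian to $\theta$. Let $\epsilon_0,\dots,\epsilon_N$ be the orthonormal basis of $\ft$ in which $\epsilon_a$ has the entry $i$ in position $a$. We have $\g=\ft\oplus\bigoplus_{a<b}\g_{ab}$, where $\g_{ab}\cong\C$ and $\theta$ acts on it by $\omega_b/\omega_a$. Set
\[
\xi=\epsilon_0-\frac1{N+1}\sum_{a=0}^N\epsilon_a,\qquad|\xi|^2=\frac N{N+1}.
\]
Let $S^1\subset T$ be the circle generated by $\epsilon_0$. Its centraliser $L=U(1)\times U(N)$ fixes $\xi$, and $\mathfrak l^\perp=\bigoplus_{a\ge1}\g_{0a}$.

\subsection{Representations of the summands}

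Fix $k\ge1$. Let $\mathcal R_k$ be the set of $\rho\in\Hom(\Phi_k,G)$ such that $\rho(\mu_k)$ lies in a small neighbourhood of $\theta$ in $T$ and $\rho(\lambda_k)$ is close to $1$. The eigenvalues of $\theta$ are distinct. So $\mathcal R_k$ is a submanifold, and for a small ball $\mathcal B\subset\ft^\perp$ the map $(b,\rho)\mapsto e^b\rho e^{-b}$ identifies $\mathcal B\times\mathcal R_k$, $T$-equivariantly, with an open subset of $\Hom(\Phi_k,G)$. Since $\lambda_k$ commutes with $\mu_k$, we have a $T$-invariant map
\[
\nu_k\colon\mathcal R_k\to\ft,\qquad\nu_k(\rho)=\log\rho(\lambda_k).
\]
The relation $\mu_k^n\lambda_k^{\pm s_k}=1$ in $\Phi_k$ shows that its zero set is the compact set
\[
R_k=\{\rho\in\Hom(\Gamma_k,G):\rho(\tau)=\theta\}.
\]
The $S^1$-fixed submanifold $\mathcal R_k^L$ consists of the representations with values in $L$. Put $R_k^L=R_k\cap\mathcal R_k^L$.

A tangent vector to $\mathcal R_k$ is a cocycle $u$ with $u(\mu_k)\in\ft$, and then also $u(\lambda_k)\in\ft$. So at $\rho\in R_k^L$, the normal space to $\mathcal R_k^L$ consists of the $\mathfrak l^\perp$-valued cocycles on $\Gamma_k$ which vanish on $\tau$. As $\operatorname{Ad}\theta-1$ is invertible on $\mathfrak l^\perp$, this space is $H^1(\Gamma_k;\mathfrak l^\perp)$. In the same way, using $H^1(\Phi_k;\R)=0$, we get
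\begin{equation}\label{equ:tan}
T_\theta\mathcal R_k=\bigoplus_{a<b}H^1(\Gamma_k;\g_{ab}).
\end{equation}

\begin{lemma}\label{lem:hess}
The function $\langle\xi,\nu_k\rangle$ vanishes to first order along $\mathcal R_k^L$, and its normal Hessian is non-degenerate at every point of $R_k^L$. Along a path $\rho_y$ in $\mathcal R_k$ starting at $\theta$, with tangent vector $\sum_{a\ge1}v_a$, where $v_a\in H^1(\Gamma_k;\g_{0a})=H^1(\Gamma_k;\C_{\omega_a})$, we have
\begin{equation}\label{equ:quad}
\nu_k(\rho_y)=y^2\sum_{a=1}^NH_k(v_a)(\epsilon_0-\epsilon_a)+O(y^3).
\end{equation}
\end{lemma}
\begin{proof}
The longitude is a product of commutators. So on $\mathcal R_k^L$ both diagonal blocks of $\nu_k$ are traceless and $\langle\xi,\nu_k\rangle=0$. The normal derivative vanishes by $S^1$-invariance.

For the second order term we use the standard cup product computation (see \cite[\textsection 1]{gol}). Let $\rho\in R_k^L$ and let $\rho_y=\exp(yu+y^2u'+\cdots)\rho$ be a path with $u$ normal to $\mathcal R_k^L$. The homomorphism property says that the coboundary of $u'$ is $-\frac12[u\cup u]$. Pair this with a $\rho$-invariant vector $v\in\g$ and evaluate on the surface $S_k$. Since $u(\lambda_k)=0$, we obtain
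\[
\langle v,\nu_k(\rho_y)\rangle=\pm\tfrac12y^2\langle v,[u\cup u]\rangle[C_k]+O(y^3),
\]
with a universal sign. For $v=\xi$, the corresponding bilinear form is a multiple of $\langle[\xi,u_1]\cup u_2\rangle[C_k]$. It is non-degenerate by Poincar\'e duality on $C_k$, because $\operatorname{ad}\xi$ is an automorphism of the local system $\mathfrak l^\perp$. At $\rho=\theta$ we may take any $v\in\ft$. Multiplying out the matrices gives (\ref{equ:quad}), for the appropriate sign in the definition of $H_k$.
\end{proof}

\subsection{The configuration space}

Choose a subset $I\subseteq P_-$. We define $T$-invariant submanifolds $\mathcal U_k\subseteq\mathcal R_k$, using invariant metrics.

\begin{itemize}
\item[(1)] For $k\in I$, let $\mathcal U_k=\mathcal R_k$.
\item[(2)] For $k\in P_-\setminus I$, choose an invariant neighbourhood of $R_k^L$ in $\mathcal R_k^L$ over which the normal Hessian of $\langle\xi,\nu_k\rangle$ is non-degenerate. Let $\mathcal U_k$ be the exponential image of a small disc bundle in its negative eigenbundle. Shrinking if necessary, we have
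\begin{equation}\label{equ:sign}
\langle\xi,\nu_k\rangle\le0\quad\text{on }\mathcal U_k,
\end{equation}
with equality only on the zero section. At $\theta$, the normal space of $\mathcal U_k$ in $\mathcal R_k$ is $\bigoplus_a\g_{0a}^{\oplus h_k^+(\omega_a)}$ as a representation of $T$.
\item[(3)] For $j\in P_+$, choose maximal negative subspaces $V_{ja}\subseteq H^1(\Gamma_j;\C_{\omega_a})$, with norm $|z|^2=-H_j(z)$. Let $\mathcal U_j$ be the exponential image at $\theta$ of a small ball in $V_j=\bigoplus_{a\ge1}V_{ja}$. In the coordinate $z_j\in V_j$,
\begin{equation}\label{equ:beta}
\nu_j=-\beta_j+O(|z_j|^3),\qquad\text{where }\ \beta_j=\sum_{a=1}^N|z_{ja}|^2(\epsilon_0-\epsilon_a).
\end{equation}
In particular $\nu_j$ vanishes on $\mathcal U_j$ only at $\theta$.
\end{itemize}

Let $\mathcal P$ be the manifold of $\rho\in\Hom(\Phi,G)$ which send the generator of the factor $\Z_n$ to $\theta$ and whose restriction to each $\Phi_k$ lies in $\mathcal B\times\mathcal U_k$. Put $V=\bigoplus_{j\in P_+}V_j$. Then $\mathcal P$ is the product of a $T$-manifold $\mathcal P_0$ with a neighbourhood of $0$ in $V$.

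Let $R=\mathcal P\cap\Hom(\Gamma,G)$. By the above, $R$ consists of the representations of $\Gamma$ such that
\[
\rho(\tau)=\theta,\qquad\rho(\Gamma_k)\subseteq L\ \ (k\in P_-\setminus I),\qquad\rho|_{\Gamma_j}=\theta\ \ (j\in P_+).
\]
So $R$ is compact and lies in $\mathcal P_0\times\{0\}$.

\section{The equivariant degree}\label{sec:degree}

In this section equivariant cohomology has coefficients in $\Z_2$, so that $H^*_T(pt)=\Z_2[x_0,\dots,x_N]$ and $\g_{ab}$ has Euler class $x_a+x_b$. Set
\begin{align*}
\gamma(\omega)&=\sum_{j\in P_+}h_j(\omega)-\iota^+(\omega),\\
d_{ab}&=\gamma(\omega_b/\omega_a)&&(1\le a<b\le N),\\
d_{0a}&=\gamma(\omega_a)+\sum_{k\in P_-\setminus I}h_k^+(\omega_a)&&(1\le a\le N).
\end{align*}
Define a constant $\kappa$ and a function $g\colon V\to\R$ by
\[
\kappa=|\xi|^2\sum_{i\in I}\frac1{s_i},\qquad g(z)=\sum_{j\in P_+}\left(2\langle\xi,\beta_j\rangle-s_j|\beta_j|^2\right).
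\]

\begin{proposition}\label{prop:degree}
We have:
\begin{itemize}
\item[(1)] $d_{ab}\ge0$ for all $0\le a<b\le N$.
\item[(2)] Let $\mathcal S\subset V$ be a compact $T$-invariant set on which $g>\kappa$. Then $\Pi=\prod_{a<b}(x_a+x_b)^{d_{ab}}$ is zero in $H_T^*(\mathcal S)$.
\end{itemize}
\end{proposition}

We prove this in the next three subsections, allowing $\mathcal S$ to be empty. Fix $\delta>0$ so small that
\begin{equation}\label{equ:delta}
\sum_{j\in P_+}\left(2\langle\xi,\beta_j\rangle-(1+\delta)s_j|\beta_j|^2\right)>\kappa+\delta\quad\text{on }\mathcal S.
\end{equation}

\subsection{The equation}

Let $I^c=\{0,1,\dots,m\}\setminus I$. Define a $T$-invariant family of quadratic forms on $\mathcal C^2\oplus\R$ by
\[
q_\rho(\phi,t)=Q_\rho(\phi)-2t\sum_{k\in I^c}\langle\xi,\phi(e_k)\rangle-(\kappa+\delta)t^2-(1+\delta)\sum_{j\in P_+}s_j|\phi(e_j)_\ft|^2,
\]
where the subscript denotes projection to $\ft$. Extend $d_\rho$ by zero on $\R$.

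\begin{lemma}\label{lem:form}
For $\rho\in R$, the restriction of $q_\rho$ to $\ker d_\rho$ descends to a non-degenerate form on $H^2(Z;\g_\rho)\oplus\R$, with positive index $b^+(Z;\g_\rho)-(N+1)|P_+|$.
\end{lemma}
\begin{proof}
The vector $\xi$ is fixed by $\Gamma_k$ for $k\in I^c$, and all of $\ft$ is fixed by $\Gamma_j$ for $j\in P_+$. So the form descends by (\ref{equ:eval}). For $v$ fixed by $\Gamma_k$, let $D_k(v)\in H^2(Z;\g_\rho)$ be Poincar\'e dual to $[C_k]\otimes v$. Then
\[
Q(\phi,D_k(v))=\langle\phi(e_k),v\rangle,\qquad Q(D_k(v),D_l(v'))=\langle v,v'\rangle\,C_k\cdot C_l.
\]
By (\ref{equ:int}), the subspace $\bigoplus_{j\in P_+}D_j(\ft)$ is positive definite of dimension $(N+1)|P_+|$. Let $H'$ be its orthogonal complement. The class $\zeta=\sum_{k\in I^c}D_k(\xi)$ lies in $H'$, and
\[
Q(\zeta)=|\xi|^2\Big(\sum_{i\in I}C_i\Big)^2=-\kappa.
\]
Put $v_j=\phi(e_j)_\ft$ and $\phi'=\phi-t\zeta-\sum_js_jD_j(v_j)$. Then $(\phi,t)\mapsto(\phi',t,(v_j))$ is an isomorphism onto $H'\oplus\R\oplus\ft^{P_+}$. Expanding $Q(\phi')$ gives
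\[
q_\rho(\phi,t)=Q(\phi')-\delta t^2-\delta\sum_{j\in P_+}s_j|v_j|^2,
\]
and the lemma follows.
\end{proof}

Hence $n_++n_-=b^2(Z;\g_\rho)+1$ in the notation of Lemma \ref{lem:neg}. By (\ref{equ:les}) and duality,
\[
n_++n_-+2\rk d_\rho=1+2\dim\mathcal C^2-\chi(Z;\g_\rho)+2\chi(\Phi;\g_\rho).
\]
Here $\chi(Z;\g_\rho)=\chi(B;\g_\rho)$. Both Euler characteristics are signed sums of dimensions of subspaces fixed by finite groups, so they are locally constant in $\rho$.

We may therefore apply Lemma \ref{lem:neg}. It gives $\Lambda$ such that the negative index of $q_\rho-\Lambda|d_\rho(\cdot)|^2$ is locally constant on $R$. By compactness there is $\varepsilon>0$ such that, on $R$, every eigenvalue of this form is either non-negative or less than $-3\varepsilon$. For $\rho\in\mathcal P$ near $R$, let $\mathcal N_\rho$ be the sum of the eigenspaces with eigenvalue less than $-2\varepsilon$. These form a smooth $T$-equivariant vector bundle. Let
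\[
\mathcal E=(\mathcal C^2\oplus\R)/\mathcal N,\qquad\sigma_t(\rho)=[(F(\rho),t)]\in\mathcal E_\rho\quad(t\ge0).
\]
The equation that we study is $\sigma_t(\rho)=0$.

\subsection{The energy estimate}

\begin{lemma}\label{lem:energy}
There is a neighbourhood of $R$ in $\mathcal P$ in which every zero of $\sigma_t$, for every $t\ge0$, satisfies
\begin{equation}\label{equ:energy}
\varepsilon(|F|^2+t^2)\le(\kappa+\delta)t^2+\sum_{j\in P_+}\left(2t\langle\xi,\nu_j\rangle+(1+\delta)s_j|\nu_j|^2\right).
\end{equation}
\end{lemma}
\begin{proof}
At a zero we have $(F,t)\in\mathcal N_\rho$, so
\[
q_\rho(F,t)-\Lambda|d_\rho F|^2\le-2\varepsilon(|F|^2+t^2).
\]
By Lemma \ref{lem:iso}, the terms $Q_\rho(F)$ and $\Lambda|d_\rho F|^2$ are $o(|F|^2)$ as $\rho\to R$. We have $F(e_0)=0$. For $k\ge1$ we have $F(e_k)=\operatorname{Ad}(e^{b_k})\nu_k$, where the coordinate $b_k\in\mathcal B$ vanishes on $R$. So $F(e_k)=\nu_k+o(|F|)$. Close to $R$, the total error is at most $\varepsilon(|F|^2+t^2)$. This gives (\ref{equ:energy}) with the additional terms $2t\langle\xi,\nu_k\rangle$, $k\in P_-\setminus I$, on the right. These are non-positive by (\ref{equ:sign}).
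\end{proof}

Choose a compact invariant neighbourhood $\mathcal O$ of $R$ in $\mathcal P_0$ which is a manifold with boundary, and a closed ball $D\subset V$ about $0$, such that Lemma \ref{lem:energy} holds on $\mathcal O\times D$. By (\ref{equ:beta}) and (\ref{equ:energy}), the zeros of $\sigma_t$ satisfy
\[
|F|\le\mathrm{const}\cdot(t+|z|^2).
\]
On the other hand $|F|$ is bounded below on $\partial\mathcal O\times D$. After shrinking $D$, it follows that $\sigma_t$ has no zeros on $\partial\mathcal O\times D$ for all small $t\ge0$. So we have a relative Euler class
\[
e(\mathcal E,\sigma_t)\in H^*_T(\mathcal O\times D,\partial\mathcal O\times D),
\]
which is independent of $t$. Integration over $\mathcal O$ gives a class $\Pi'\in H_T^*(D)=H_T^*(pt)$.

Now take $t>0$ small and $z=\sqrt t\,z'$ with $z'\in\mathcal S$. By (\ref{equ:beta}), the right hand side of (\ref{equ:energy}) is
\[
t^2\Big(\kappa+\delta-\sum_{j\in P_+}\big(2\langle\xi,\beta_j(z')\rangle-(1+\delta)s_j|\beta_j(z')|^2\big)+O(\sqrt t)\Big).
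\]
This is negative by (\ref{equ:delta}). So $\sigma_t$ has no zeros on $\mathcal O\times\sqrt t\,\mathcal S$. Integration over the fibre commutes with restriction of the base, and hence $\Pi'$ is zero in $H^*_T(\mathcal S)$.

\subsection{Localisation}

It remains to show that $\Pi'=\prod_{a<b}(x_a+x_b)^{d_{ab}}$ as a rational function. Since $\Pi'$ is a polynomial, this will prove both parts of Proposition \ref{prop:degree}.

We compute $\Pi'$ at $z=0$ and $t=0$, where the zero set in $\mathcal O$ is $R$ by (\ref{equ:energy}). The stabiliser of any non-fixed point of $\mathcal O$ acts trivially on some $\g_{ab}$, as it commutes with a non-diagonal matrix. So the localisation theorem \cite[III.3]{td} applies after inverting the classes $x_a+x_b$.

The fixed points in $R$ are the homomorphisms $\rho\colon\Gamma\to T$ with $\rho(\tau)=\theta$. Each of these restricts to $\theta$ on every $\Gamma_k$. By Lemma \ref{lem:coh}(2) their number is odd. Fix one of them. Then $q_\rho$ and $d_\rho$ respect the weight decomposition. By Lemma \ref{lem:neg} and (\ref{equ:les}), each weight space of $\mathcal E_\rho$ has dimension equal to that of $\im\partial$ in this weight, plus the positive index of $q_\rho$ on cohomology in this weight.

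Consider first weight zero. The positive index is zero, by Lemma \ref{lem:coh}(1) and Lemma \ref{lem:form} (on the other weight spaces $q_\rho=Q_\rho$). The tangent space to $\mathcal O^T$ is $H^1(\Phi;\ft)$, and the derivative of $\sigma_0$ is induced by $\partial$. The map $\partial$ is injective because $b^1(Z;\R)=0$. Its image meets $\mathcal N_\rho$ trivially, because $q_\rho$ and $d_\rho$ vanish on it. By dimensions, the derivative is an isomorphism onto $\mathcal E_\rho^T$. So $\rho$ is a non-degenerate zero of $\sigma_0|_{\mathcal O^T}$. Its contribution to $\Pi'$ is the Euler class of the moving part of $\mathcal E_\rho$ divided by that of $T_\rho\mathcal P_0$.

Now consider the weight $\g_{ab}$. Set $\omega=\omega_b/\omega_a$, and take complex dimensions and coefficients in $\g_{ab}$. The multiplicity of this weight in $\mathcal E_\rho$ is $\rk\partial+b^+$. The tangent space to $\{\rho\in\Hom(\Phi,G):\rho(\tau)=\theta\}$ consists of the cocycles vanishing on $\tau$. As $\omega\ne1$, its $\g_{ab}$-part is $H^1(\Phi;\g_{ab})$, of dimension $\rk\partial+b^1$. The difference of these two multiplicities is $b^+-b^1=-\iota^+(\omega)$.

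Passing to $\mathcal P_0$ removes the whole of $T_\theta\mathcal R_j$ for each $j\in P_+$. By (\ref{equ:tan}) this lowers the multiplicity in the tangent space by $h_j(\omega)$. When $a=0$, the multiplicity is lowered by a further $h_k^+(\omega)$ for each $k\in P_-\setminus I$. So the exponent of $x_a+x_b$ in the contribution of $\rho$ is $d_{ab}$. By Lemma \ref{lem:coh}(3) this is the same for all fixed points. There are an odd number of them, so Proposition \ref{prop:degree} is proven. \qed

\section{Linear independence of Seifert knots}\label{sec:proof}

We first apply Proposition \ref{prop:degree} in rank two, to determine the exponents $d_{ab}$. Note that $S^1\subset T$ acts on $V$ by scalars, and that restriction to $S^1$ sends $x_0$ to a generator $x$ and the other $x_a$ to zero. If $S(V')$ is the unit sphere of a non-zero complex subspace $V'\subseteq V$, then
\begin{equation}\label{equ:sphere}
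H^*_{S^1}(S(V'))=\Z_2[x]/(x^{\dim V'}).
\end{equation}

\begin{lemma}\label{lem:two}
For every $n$-th root of unity $\omega\ne1$, we have $\gamma(\omega)=0$ and
\[
\sum_{k\in P_-}h_k^+(\omega)=\sum_{j\in P_+}h_j^-(\omega).
\]
\end{lemma}
\begin{proof}
Take $N=1$ and $\omega_1=\omega$. With $I=P_-$, Proposition \ref{prop:degree}(1) gives $\iota^+(\omega)\le\sum_{P_+}h_j(\omega)$. Reversing the orientation gives $\iota^-(\omega)\le\sum_{P_-}h_k(\omega)$. By Lemma \ref{lem:coh}(3) both are equalities, so $\gamma(\omega)=0$.

Next take $I=\emptyset$, so that $\kappa=0$. If $V\neq0$, then $g>0$ on a small sphere in $V$. Proposition \ref{prop:degree}(2) and (\ref{equ:sphere}) give $d_{01}\ge\dim V$, which also holds if $V=0$. That is,
\[
\sum_{k\in P_-}h_k^+(\omega)\ge\sum_{j\in P_+}h_j^-(\omega).
\]
Reversing the orientation, replacing $\omega$ by $\bar\omega$ and using (\ref{equ:conj}) gives the opposite inequality.
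\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
A knot $K\#-K$ is concordant to the unknot in an integral homology cobordism. So we may delete cancelling pairs from the sum, and the remaining sum is still slice in a $\Z_2$-homology ball. Suppose for a contradiction that $m\ge1$ and that no Seifert knot occurs with both signs.

Let $s$ be the largest of the $s_k$. Among the knots with $s_k=s$, choose one, $K_i$, which separates the greatest number $N$ of pairs of primes. Then $N\ge1$. Reversing the orientation if necessary, we may assume $i\in P_-$.

For the $a$-th pair $\{\ell,\ell'\}$ separated by $K_i$, choose a root of unity $\omega_a$ of order $\ell\ell'$. By Lemma \ref{lem:sep} we have $h_i(\omega_a)=1$. By (\ref{equ:conj}), after possibly conjugating $\omega_a$, we have $h_i^+(\omega_a)=1$. The $\omega_a$ are non-trivial $n$-th roots of unity, and they are distinct because their orders are. We apply Proposition \ref{prop:degree} to these roots with $I=\{i\}$. Thus
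\[
\kappa=\frac N{(N+1)s}.
\]
Lemma \ref{lem:two} gives $d_{ab}=0$ for $a\ge1$, and $\sum_ad_{0a}=\dim V-N$. In particular $\dim V\ge N$, and $\Pi$ restricts to $x^{\dim V-N}$ on the circle.

By Lemma \ref{lem:sep}, each $V_{ja}$ has dimension at most one. We regard the pairs $(j,a)$ with $V_{ja}\ne0$ as indexing coordinates on $V$. We claim that
\begin{equation}\label{equ:small}
\dim V_j<N\quad\text{whenever }j\in P_+\text{ and }s_j=s.
\end{equation}
Indeed, $K_j$ has the same value of $c/A$ as $K_i$ but is a different knot, so it separates a different set of pairs. By the choice of $K_i$, this set has at most $N$ elements. Hence it omits some pair separated by $K_i$, and the corresponding $V_{ja}$ is zero.

In terms of $y_{ja}=|z_{ja}|^2$ we have
\[
g=\sum_{j\in P_+}\Big(2\sum_ay_{ja}-s_j\Big(\sum_ay_{ja}\Big)^2-s_j\sum_ay_{ja}^2\Big),
\]
which is a concave function of $y$. Let $J$ be a set of $N$ coordinates, of which $N_j$ belong to $V_j$. Define $y^J$ by $y^J_{ja}=1/((N_j+1)s_j)$ for $(j,a)\in J$, and $y^J_{ja}=0$ otherwise. Then
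\[
g(y^J)=\sum_{j\in P_+}\frac{N_j}{(N_j+1)s_j}.
\]
If at least two of the $N_j$ are non-zero, this is at least $\frac1{2s}+\frac1{2s}>\kappa$. Otherwise $N_j=N$ for a single $j$. Then $s_j<s$ by (\ref{equ:small}), and again $g(y^J)>\kappa$. By concavity, $g>\kappa$ on the convex hull of the points $y^J$.

Choose a generic complex subspace $V'\subseteq V$ of dimension $\dim V-N+1$. Every non-zero vector in $V'$ has at least $N$ non-zero coordinates. For $z\in S(V')$, set
\[
\pi_J(z)=\prod_{(j,a)\in J}|z_{ja}|,\qquad y(z)=\frac{\sum_J\pi_J(z)\,y^J}{\sum_J\pi_J(z)}.
\]
The function $y(z)$ is continuous, and $y_{ja}(z)=0$ whenever $z_{ja}=0$. Hence
\[
z_{ja}\longmapsto\sqrt{y_{ja}(z)}\,\frac{z_{ja}}{|z_{ja}|},
\]
interpreted as $0$ when $z_{ja}=0$, defines a continuous $S^1$-equivariant map $S(V')\to V$. Let $\mathcal S$ be the union of the $T$-orbits through its image. Then $\mathcal S$ is compact and $g>\kappa$ on $\mathcal S$.

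By Proposition \ref{prop:degree}(2), $\Pi$ vanishes in $H^*_T(\mathcal S)$. Restricting to $S^1$ and pulling back, we find that $x^{\dim V-N}=0$ in $H^*_{S^1}(S(V'))$. This contradicts (\ref{equ:sphere}), since $\dim V'=\dim V-N+1$.
\end{proof}

\begin{remark}
The assumption that $H_1(W;\Z)$ has odd order was used only to see that the contributions of the fixed points do not cancel mod $2$. Removing it by this method would require orienting $\mathcal E$ and comparing the signs of these contributions.
\end{remark}

\section{Smooth actions and even torsion}\label{sec:even}

The following argument adapts to branched covers an idea of Lidman--Tweedy \cite{lt}, who used surgery on a Seifert fibre to change the central weight of the plumbing. We need the theorem of Issa--McCoy \cite[\textsection 1]{im} that a Seifert homology sphere whose standard definite plumbing has central weight different from $\pm1$ has non-zero Ozsv\'ath--Szab\'o invariant $d$. Recall also that $d$ is additive and vanishes on homology spheres bounding smooth rational homology balls \cite{os}. It is non-negative on Brieskorn spheres, as they bound negative definite plumbings \cite{os,elk}.

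\begin{proof}[Proof of Proposition \ref{prop:even}]
We may assume that all $\eta_k=1$. Suppose the action extends. By Smith theory, the fixed point set is a smooth disc bounding the sum of the fixed fibres $K_k$. Write $K_1=K(c;a_1,\dots,a_r)$ and $A=a_1\cdots a_r$. By Dirichlet's theorem, there is a prime $\ell$ with $\ell c\equiv-1\pmod A$ which does not divide $|H^2(W;\Z)|$ or any multiplicity of any $Y_k$.

The exterior of the disc is a $\Z_\ell$-homology circle. So the $\ell$-fold cyclic cover of $W$ branched over the disc is a smooth rational homology ball, as in \cite{cg}. Its boundary is a connected sum of positively oriented Brieskorn spheres, one of which is $Y'=\Sigma(\ell c,a_1,\dots,a_r)$. Hence $d(Y')=0$.

Write $\ell c=uA-1$. Let $b_0/(\ell c),b_1/a_1,\dots,b_r/a_r\in(0,1)$ be the normalised Seifert invariants of $Y'$, and let $-e$ be its central weight. The congruence $b_0A\equiv-1\pmod{\ell c}$ gives $b_0=\ell c-u$. Therefore
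\[
e=\frac{b_0}{\ell c}+\frac1{\ell cA}+\sum_{i=1}^r\frac{b_i}{a_i}=1-\frac1A+\sum_{i=1}^r\frac{b_i}{a_i}>1.
\]
So $d(Y')\neq0$, which is a contradiction.
\end{proof}

\end{document}
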